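\documentclass[11pt,reqno]{amsart}

\usepackage{amsfonts,amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\sfd}{{\sf d}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\de}{\partial}
\newcommand{\Pe}{\mathcal{P}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cL}{\mathcal{L}}
\DeclareMathOperator{\V}{Vol}
\DeclareMathOperator{\rad}{rad}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\ecc}{ecc}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\sn}{sn}
\DeclareMathOperator{\ct}{ct}
\DeclareMathOperator{\Sec}{Sec}
\DeclareMathOperator{\Div}{div}

\begin{document}

\title[The isoperimetric-isodiametric problem]{The isoperimetric-isodiametric problem in Cartan-Hadamard manifolds}
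\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Mondino and Spadaro asked how much volume a region of a Riemannian manifold can enclose when the product of its diameter and its boundary area is given. They obtained a sharp bound in Cartan-Hadamard manifolds with the circumradius in place of the diameter. We prove the sharp bound for the diameter itself: every bounded set of finite perimeter in a Cartan-Hadamard $n$-manifold satisfies $2n\V(E)\le\diam(E)\,\Pe(E)$, and only flat balls give equality. This holds although the isodiametric inequality is false in these spaces. The result extends to every negative upper curvature bound. Together with the recent solution of the Cartan-Hadamard conjecture, it gives the exact lower bound for the perimeter in terms of volume and diameter.
\\The same method shows that, among domains of given diameter, the model ball is extremal for the first Dirichlet and Robin eigenvalues of the $p$-Laplacian and for the lifetime of Brownian motion. In particular Cheng's comparison theorem holds with half the diameter in place of the radius. Finally we show that on minimal submanifolds the radius cannot be replaced by half the diameter, and we bound the loss in terms of the codimension.
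\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}
In $\R^n$ the ball has the largest volume both among sets of given perimeter and among sets of given diameter. The product of the two corresponding inequalities is
\begin{equation}\label{eq:main0}
2n\,\V(E)\le\diam(E)\,\Pe(E),
\end{equation}
where $\V$ denotes the volume and $\Pe$ the perimeter. Mondino and Spadaro \cite{MS} raised the mixed \emph{isoperimetric-isodiametric} problem in curved spaces: find the maximal volume compatible with a given value of $\diam(E)\,\Pe(E)$. They measured the size of $E$ by the radius $\rad(E)$ of its smallest enclosing ball. For Cartan-Hadamard manifolds, i.e.\ complete simply connected manifolds of non-positive sectional curvature, they showed that
\begin{equation}\label{eq:MS}
n\,\V(E)\le\rad(E)\,\Pe(E).
\end{equation}
Now $\rad(E)\ge\frac12\diam(E)$, and for a regular Euclidean simplex the two sides differ by the factor $\sqrt{2n/(n+1)}$. So \eqref{eq:MS} is weaker than \eqref{eq:main0}.

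The Euclidean derivation of \eqref{eq:main0} is not available in Cartan-Hadamard manifolds. Its isoperimetric half is the Cartan-Hadamard conjecture, for which proofs have recently appeared: see Chen-Ghomi-Wang \cite{CGW} for $n\le9$, and \cite{OAI,ADNR} for all dimensions. Its isodiametric half is false. Indeed every non-flat metric ball has more volume than the Euclidean ball of the same diameter, and the ratio can be arbitrarily large. The Cartan-Hadamard conjecture therefore yields \eqref{eq:main0} only for those sets which happen to satisfy the Euclidean isodiametric inequality. Our main result is that \eqref{eq:main0} holds for all sets.

\begin{theorem}\label{thm:intro0}
Let $(M^n,g)$, $n\ge2$, be a Cartan-Hadamard manifold and let $E\subset M$ be a bounded set of finite perimeter and positive volume. Then
\[
2n\,\V(E)\le\diam(E)\,\Pe(E).
\]
Equality holds if and only if $E$ is, up to a null set, a metric ball isometric to a Euclidean ball.
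\end{theorem}

This is the case $\kappa=0$ of a more precise statement. For $\kappa\le0$ let $B^\kappa_r$ be a ball of radius $r$ in the simply connected $n$-dimensional space of constant curvature $\kappa$, and set
\[
m_\kappa(r):=\frac{\V(B^\kappa_r)}{\Pe(B^\kappa_r)},\qquad\text{so that }m_0(r)=\frac rn .
\]
Let $\ecc_E(x)$ be the largest distance from $x$ to a point of $E$ (see Section \ref{sec:prelim} for the conventions on null sets).

\begin{theorem}[Theorems \ref{thm:ineq} and \ref{thm:rigid}]\label{thm:intro}
Let $(M^n,g)$ be a Cartan-Hadamard manifold with $\Sec\le\kappa\le0$, and let $E$ be as above. Then
\[
\V(E)\le\int_{\de^*E}m_\kappa\Big(\frac{\ecc_E}{2}\Big)\,d\cH^{n-1}\le m_\kappa\Big(\frac{\diam(E)}2\Big)\,\Pe(E).
\]
The first and the last term are equal if and only if $E$ is, up to a null set, a metric ball isometric to $B^\kappa_{\diam(E)/2}$.
\end{theorem}

Let $I_\kappa(V)$ be the perimeter of the ball of volume $V$ in constant curvature $\kappa$. The generalized Cartan-Hadamard conjecture is the inequality $\Pe(E)\ge I_\kappa(\V(E))$. Under the assumption $\Sec\le\kappa$, this inequality and Theorem \ref{thm:intro} turn out to be the only lower bounds for the perimeter in terms of volume and diameter.

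\begin{corollary}\label{cor:profile}
Fix $n\ge2$, $\kappa\le0$ and $V,D>0$. The infimum of $\Pe(E)$, over all Cartan-Hadamard $n$-manifolds with $\Sec\le\kappa$ and all their subsets with $\V(E)=V$ and $\diam(E)\le D$, is equal to
\[
\max\Big\{I_\kappa(V),\ \frac{V}{m_\kappa(D/2)}\Big\}.
\]
\end{corollary}

This corollary is the only place where we use \cite{OAI,ADNR}.

Several classical comparison theorems have the same form as \eqref{eq:MS}: a domain contained in a ball of radius $R$ is compared with $B^\kappa_R$. Examples are Cheng's bound for the first Dirichlet eigenvalue \cite{Cheng} and the bound of Debiard-Gaveau-Mazet for Brownian motion \cite{DGM}. In Section \ref{sec:spectral} we show that it is enough for the domain to have diameter at most $2R$. For $1<p<\infty$ and $\beta\in\R$ let
\[
\lambda_{p,\beta}(\Omega):=\inf_{\varphi\in W^{1,p}(\Omega)\setminus\{0\}}
\frac{\int_\Omega|\nabla\varphi|^p+\beta\int_{\de\Omega}|\varphi|^p}{\int_\Omega|\varphi|^p}
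\]
be the first Robin eigenvalue of the $p$-Laplacian, and let $\lambda_{p,\infty}(\Omega)$ be the first Dirichlet eigenvalue. Let $S_\Omega(x,t)$ solve $\de_tS=\Delta S$ in $\Omega$ with initial value $1$ and boundary value $0$. It is the probability that the Brownian motion generated by $\Delta$ and started at $x$ stays in $\Omega$ up to time $t$. For $\Omega=B_R^\kappa$ we write it as $S_R(r,t)$, where $r$ is the distance from the center.

\begin{theorem}[Theorems \ref{thm:eigen} and \ref{thm:heat}]\label{thm:introspec}
Let $(M^n,g)$ be a Cartan-Hadamard manifold with $\Sec\le\kappa\le0$, and let $\Omega\subset M$ be a smooth connected open set with $\diam(\Omega)\le2R$. Then, for every $p\in(1,\infty)$,
\[
\lambda_{p,\beta}(\Omega)\ge\lambda_{p,\beta}(B^\kappa_R)\ \text{ if }0<\beta\le\infty,\qquad
\lambda_{p,\beta}(\Omega)\le\lambda_{p,\beta}(B^\kappa_R)\ \text{ if }\beta<0 .
\]
Moreover $S_\Omega(x,t)\,S_\Omega(y,t)\le S_R\big(\tfrac12\sfd(x,y),t\big)^2$ for all $x,y\in\Omega$ and $t>0$.
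\end{theorem}

Inequality \eqref{eq:MS} holds also on minimal submanifolds of Euclidean space \cite{MS}. For the diameter the two settings behave differently. In Section \ref{sec:minimal} we show that \eqref{eq:main0} fails on minimal submanifolds of every dimension $n\ge3$. We also show that in codimension $k\le n$ it holds with $2n-k$ in place of $2n$, in any Cartan-Hadamard manifold.

\begin{remark}[The method and its sources]
The proof of \eqref{eq:MS} integrates the Laplacian of the squared distance from a center. A set of diameter $2R$ need not have any point within distance $R$ of all its points, so we work with pairs of points instead. We solve a Neumann problem and minimize
\[
u(x)+u(y)-2v\big(\tfrac12\sfd(x,y)\big),
\]
where $u$ is the solution and $v$ is its radial counterpart in the model space. The boundary condition pushes the minimum into the interior. There we move $x$ and $y$ in \emph{opposite} directions. For such variations an upper curvature bound has the favorable sign, and the midpoint of $x$ and $y$ acts as a center.

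The use of a Neumann problem to exclude boundary contact comes from Cabr\'e's proof of the isoperimetric inequality \cite{Cabre}; see also Brendle \cite{Brendle}. Maximum principles in doubled variables have a long history, see Korevaar \cite{Korevaar} and Andrews-Clutterbuck \cite{AC}; the latter bound a Neumann eigenvalue by the diameter under a \emph{lower} Ricci bound. In $\R^n$ our two-point function corresponds to passing from $\Omega$ to $\frac12(\Omega-\Omega)$, and so it is related to the Minkowski combinations of solutions studied in \cite{BL,Salani}. For $M=\R^n$, inequality \eqref{eq:main0} and the eigenvalue bounds with $\beta>0$ follow from the known inequalities at fixed volume. To our knowledge the results above are new in variable curvature. \hfill$\Box$
\end{remark}

\section{Notation and preliminaries}\label{sec:prelim}
Unless otherwise stated, $(M^n,g)$ is a Cartan-Hadamard manifold with $n\ge2$ and $\Sec\le\kappa\le0$. Its distance $\sfd$ is convex on $M\times M$ and smooth off the diagonal, and $\sfd^2$ is smooth everywhere. We write $D^2$ for the Hessian, $\nu$ for the outward unit normal and $\de^*E$ for the reduced boundary. We refer to \cite{Maggi} for sets of finite perimeter.

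For a bounded measurable set $E$ of positive volume let $K_E$ be the compact set of those $x$ such that $\V(E\cap B_r(x))>0$ for all $r>0$. We define
\[
\ecc_E(x):=\max_{y\in K_E}\sfd(x,y),\qquad \diam(E):=\max_{x\in K_E}\ecc_E(x).
\]
The function $\ecc_E$ is positive, convex and $1$-Lipschitz on $M$. If $E$ is open, then $K_E=\overline E$.

\subsection{The model functions}
Let $\sn$ solve $\sn''+\kappa\sn=0$ with $\sn(0)=0$ and $\sn'(0)=1$. Put $\ct:=\sn'/\sn$, so that $\ct>0$ and $\ct'=-\sn^{-2}$ on $(0,\infty)$. The radial Laplacian of the model space is
\[
\cL W:=W''+(n-1)\ct\,W'.
\]
If $W$ is smooth and even we set $\cL W(0):=nW''(0)$. We abbreviate
\[
m(r):=m_\kappa(r)=\frac1{\sn^{n-1}(r)}\int_0^r\sn^{n-1},\qquad v(r):=\int_0^rm .
\]
Then $v$ extends to a smooth even function, and
\begin{equation}\label{eq:model}
\cL v=m'+(n-1)\ct\,m=1,\qquad m'>0 .
\end{equation}
To see the inequality, note that $m'(0)=1/n$. For $r>0$, since $\ct$ is strictly decreasing,
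\[
(n-1)\ct(r)\int_0^r\sn^{n-1}<\int_0^r(n-1)\ct\,\sn^{n-1}=\sn^{n-1}(r).
\]

\subsection{The Hessian of the distance in two variables}
Given $x,y\in M$, let $r:=\frac12\sfd(x,y)$. Let $\gamma:[-r,r]\to M$ be the unit speed geodesic from $y$ to $x$, and let $\tau:T_xM\to T_yM$ be the parallel transport along it. For $\xi\in T_xM$ we set
\[
\hat\xi:=(\xi,-\tau\xi)\in T_{(x,y)}(M\times M).
\]
If $x\ne y$ we write $e:=\gamma'(r)$. The gradient of $\sfd$ on $M\times M$ is then $\hat e$.

\begin{lemma}\label{lem:hess}
If $x\ne y$, then $D^2\sfd(\hat e,\cdot)=0$ and
\begin{equation}\label{eq:anti}
D^2\sfd(\hat\xi,\hat\xi)\ge2\ct(r)\,|\xi|^2\qquad\text{for all }\xi\perp e .
\end{equation}
Moreover, for all $x,y\in M$ and all $(\xi,\eta)\in T_xM\times T_yM$,
\begin{equation}\label{eq:d2}
D^2(\sfd^2)\big((\xi,\eta),(\xi,\eta)\big)\ge2\,|\tau\xi-\eta|^2 .
\end{equation}
\end{lemma}

\begin{proof}
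Let $x\neq y$. The first claim follows by differentiating $|\nabla\sfd|^2=2$. Let $J$ be the Jacobi field along $\gamma$ whose values at $r$ and $-r$ are the components $\xi^\perp$ and $\eta^\perp$ normal to $\gamma$. The second variation formula gives
\[
D^2\sfd\big((\xi,\eta),(\xi,\eta)\big)=\int_{-r}^r\Big(|J'|^2-g(R(J,\gamma')\gamma',J)\Big)\,dt\ge\int_{-r}^r\big(|J'|^2-\kappa|J|^2\big)\,dt .
\]
In a parallel frame, the last integral is minimized for given boundary values by the solution of $J_0''+\kappa J_0=0$. When $\xi\perp e$ and $\eta=-\tau\xi$, this solution is $J_0(t)=\frac{\sn(t)}{\sn(r)}\xi$. The minimum is then $[g(J_0',J_0)]_{-r}^r=2\ct(r)|\xi|^2$, which proves \eqref{eq:anti}.

For general $\xi,\eta$ the integral is at least $|\tau\xi^\perp-\eta^\perp|^2/\sfd$, and the derivative of $\sfd$ along $(\xi,\eta)$ is $g(\tau\xi-\eta,\tau e)$. This gives \eqref{eq:d2} off the diagonal, and hence everywhere by continuity.
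\end{proof}

We shall use the lemma in the following form.

\begin{lemma}\label{lem:touch}
Let $u_1$ and $u_2$ have second order Taylor expansions at $x$ and $y$ respectively. Assume that
\[
Z(x',y'):=u_1(x')+u_2(y')-2W\big(\tfrac12\sfd(x',y')\big)
\]
has a local minimum at $(x,y)$, and let $Q:=D^2Z(x,y)$, so that $Q\ge0$.
\begin{enumerate}
\item Suppose that $x\ne y$, that $W$ is $C^2$ near $r$ and that $W'(r)\ge0$. Then $\nabla u_1(x)=W'(r)e$ and $\nabla u_2(y)=-W'(r)\tau e$. For every unit vector $\xi\perp e$ and every $\zeta\in T_xM$,
\begin{align}
Q(\hat e,\hat e)&=D^2u_1(e,e)+D^2u_2(\tau e,\tau e)-2W''(r),\label{eq:Q1}\\
Q(\hat\xi,\hat\xi)&\le D^2u_1(\xi,\xi)+D^2u_2(\tau\xi,\tau\xi)-2\ct(r)W'(r),\label{eq:Q2}\\
Q(\hat e,(\zeta,0))&=D^2u_1(e,\zeta)-W''(r)\,g(e,\zeta).\label{eq:Q3}
\end{align}
\item Suppose that $x=y$ and that $W$ is smooth and even. Then $\nabla u_1(x)=\nabla u_2(y)=0$.
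\end{enumerate}
In both cases
\begin{equation}\label{eq:trace}
\Delta u_1(x)+\Delta u_2(y)\ge2\,\cL W(r).
\end{equation}
\end{lemma}

\begin{proof}
In case (1) the function $2W(\sfd/2)$ has gradient $W'(r)\hat e$ and Hessian $\frac12W''(r)\,\hat e\otimes\hat e+W'(r)D^2\sfd$. Since $|\hat e|^2=2$, formulas \eqref{eq:Q1}--\eqref{eq:Q3} follow from Lemma \ref{lem:hess}. Adding \eqref{eq:Q1} to the sum of \eqref{eq:Q2} over an orthonormal basis of $e^\perp$ gives \eqref{eq:trace}.

In case (2) the function $2W(\sfd/2)$ is smooth and its gradient vanishes on the diagonal. For a unit vector $\xi$, it equals $2W(t)$ along the curve $(\exp_x(t\xi),\exp_x(-t\xi))$. Hence $D^2u_1(\xi,\xi)+D^2u_2(\xi,\xi)\ge2W''(0)$, and we take the trace.
\end{proof}

\section{The sharp inequality in Cartan-Hadamard manifolds}\label{sec:CH}

\subsection{The inequality}

\begin{theorem}\label{thm:ineq}
Every bounded set $E\subset M$ of finite perimeter and positive volume satisfies
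\begin{equation}\label{eq:ineq}
\V(E)\le\int_{\de^*E}m\Big(\frac{\ecc_E}2\Big)\,d\cH^{n-1}\le m\Big(\frac{\diam(E)}2\Big)\Pe(E).
\end{equation}
\end{theorem}

\begin{proof}
The second inequality holds because $m$ is increasing and $\de^*E\subset K_E$. We prove the first one.

Suppose first that $E=\Omega$ is open, smooth and connected. Take any $f\in C^\infty(\de\Omega)$ with $f>m(\ecc_\Omega/2)$. Let $u\in C^\infty(\overline\Omega)$ solve
\[
\Delta u=\lambda\ \text{ in }\Omega,\qquad\de_\nu u=f\ \text{ on }\de\Omega,\qquad\text{where }\lambda:=\frac1{\V(\Omega)}\int_{\de\Omega}f\,d\cH^{n-1}.
\]
Let $(x,y)$ be a minimum point on $\overline\Omega\times\overline\Omega$ of the smooth function
\[
Z(x,y):=u(x)+u(y)-2v\big(\tfrac12\sfd(x,y)\big).
\]
If $x\in\de\Omega$, the outward normal derivative of $Z(\cdot,y)$ at $x$ is at least $f(x)-m(\sfd(x,y)/2)>0$. This is impossible at a minimum. So $x\in\Omega$, and by symmetry $y\in\Omega$. Now \eqref{eq:trace} and \eqref{eq:model} give $2\lambda\ge2$, that is $\V(\Omega)\le\int_{\de\Omega}f$. Letting $f$ converge uniformly to $m(\ecc_\Omega/2)$ proves the claim. For a disconnected smooth $\Omega$ we add the inequalities for its components $\Omega'$, using $\ecc_{\Omega'}\le\ecc_\Omega$.

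For a general $E$, mollify its characteristic function and take suitable regular superlevel sets, as in \cite[Theorem 13.8]{Maggi}. This gives smooth open sets $\Omega_j$, contained in the $\frac1j$-neighborhood of $K_E$, such that $\Omega_j\to E$ in $L^1$ and $\Pe(\Omega_j)\to\Pe(E)$. The perimeter measures of $\Omega_j$ then converge weakly to that of $E$. Since $\ecc_{\Omega_j}\le\ecc_E+\frac1j$ and $\ecc_E$ is continuous, the inequality passes to the limit.
\end{proof}

\subsection{The equality case}
A single minimum point carries too little information to identify the extremal sets. We therefore optimize only in $y$, and obtain a convex function of $x$.

We recall some standard facts on a convex function $\varphi$ on $M$; they reduce to the Euclidean ones in \cite[Chapter 6]{EG} because $\varphi$ is semiconvex in local coordinates. The distributional Hessian of $\varphi$ is a measure with values in non-negative symmetric tensors. At almost every point $\varphi$ has a second order Taylor expansion, and the pointwise Hessian is the density of the absolutely continuous part of this measure. We write $D^2\varphi$ and $\Delta\varphi$ for the pointwise quantities and $[\Delta\varphi]$ for the distributional Laplacian. If convex functions converge locally uniformly to a $C^1$ function, then their gradients, where defined, converge locally uniformly.

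A bounded convex open set $U$ has Lipschitz boundary. If $|\nabla\varphi|\le G$ a.e.\ in $U$ for some $G\in C^0(\overline U)$, then
\begin{equation}\label{eq:div}
[\Delta\varphi](U)\le\int_{\de U}G\,d\cH^{n-1}.
\end{equation}
This follows by testing $[\Delta\varphi]$ with $\min\{1,\dist(\cdot,M\setminus U)/\eps\}$ and letting $\eps\downarrow0$.

\begin{theorem}\label{thm:rigid}
Let $E$ be as in Theorem \ref{thm:ineq} and let $\diam(E)=2R$. Then $\V(E)=m(R)\Pe(E)$ if and only if $E$ is, up to a null set, a metric ball isometric to $B^\kappa_R$.
\end{theorem}

\begin{proof}
Such a ball gives equality by the definition of $m$. Conversely, assume that $\V(E)=m(R)\Pe(E)$.

\smallskip
\emph{Step 1: $E$ is convex.} The set $U:=\{\ecc_E<2R\}$ is open, bounded and convex. Equality in \eqref{eq:ineq} forces $\ecc_E=2R$ at $\cH^{n-1}$-a.e.\ point of $\de^*E$. Thus $E$ has no perimeter inside the connected set $U$, so its characteristic function is a.e.\ constant there.

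At every point, $\ecc_E$ is touched from below by the distance function from some other point. Hence $|\nabla\ecc_E|=1$ almost everywhere, and the level set $\{\ecc_E=2R\}$ is null. Since $K_E\subset\{\ecc_E\le2R\}$ and $\V(E)>0$, we conclude that $E=U$ up to a null set. In particular $K_E=\overline U$, and
\begin{equation}\label{eq:strict}
\sfd(x,y)<2R\qquad\text{for all }x\in\overline U,\ y\in U .
\end{equation}

\smallskip
\emph{Step 2: a sequence of convex functions.} As $U$ is a connected Lipschitz domain, there are smooth connected open sets $\Omega_j\subset\subset U$ with $\V(\Omega_j)\to\V(U)$ and $\Pe(\Omega_j)\to\Pe(U)$. Let $u_j$ solve $\Delta u_j=\lambda_j$ in $\Omega_j$ and $\de_\nu u_j=m(R)$ on $\de\Omega_j$, where
\[
\lambda_j:=\frac{m(R)\Pe(\Omega_j)}{\V(\Omega_j)}\longrightarrow1 .
\]
Define
\[
\varphi_j(x):=\max_{y\in\overline\Omega_j}\Big\{2v\big(\tfrac12\sfd(x,y)\big)-u_j(y)\Big\},\qquad x\in M .
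\]
These functions are convex, because $v$ is convex and increasing on $[0,\infty)$. They are $m(R)$-Lipschitz on $\overline U$. For $x\in U$, every maximizer $y$ lies in the open set $\Omega_j$, by \eqref{eq:strict} and the boundary condition.

So for a.e.\ $x\in U$ we can apply Lemma \ref{lem:touch} at $(x,y)$ to the pair $(\varphi_j,u_j)$, with $W=v$. Writing $r_j(x):=\frac12\sfd(x,y)$, we obtain
\[
|\nabla\varphi_j|=m(r_j),\qquad\delta_j:=\Delta\varphi_j+\lambda_j-2\ge0\qquad\text{a.e.\ in }U .
\]
By \eqref{eq:div} we have $[\Delta\varphi_j](U)\le m(R)\Pe(U)=\V(U)$. Let $s_j\ge0$ be the mass in $U$ of the singular part of $[\Delta\varphi_j]$. Then
\begin{equation}\label{eq:deficit}
\int_U\delta_j+s_j\le(\lambda_j-1)\V(U)\longrightarrow0 .
\end{equation}
We claim that
\begin{equation}\label{eq:radial}
\big|D^2\varphi_j(\nabla\varphi_j)-m'(r_j)\nabla\varphi_j\big|\le m(R)\sqrt{\delta_j\,\Delta\varphi_j}\qquad\text{a.e.\ in }U .
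\end{equation}
If $x=y$ the left hand side vanishes. If $x\neq y$, then \eqref{eq:Q1}, \eqref{eq:Q2} and $Q\ge0$ give $Q(\hat e,\hat e)\le\delta_j$. For a unit vector $\zeta\in T_xM$, the convexity of $v(\frac12\sfd(\cdot,y))$ and of $\varphi_j$ gives
\[
Q((\zeta,0),(\zeta,0))\le D^2\varphi_j(\zeta,\zeta)\le\Delta\varphi_j .
\]
The Cauchy-Schwarz inequality for $Q$ and \eqref{eq:Q3} yield $|D^2\varphi_j(e)-m'(r_j)e|^2\le\delta_j\Delta\varphi_j$. Since $\nabla\varphi_j=m(r_j)e$, the claim follows.

\smallskip
\emph{Step 3: passing to the limit.} After adding constants and passing to a subsequence, $\varphi_j$ converges locally uniformly on $M$ to a convex function $\varphi$. By \eqref{eq:deficit} we have $\Delta\varphi=1$ in $U$ in the sense of distributions. So $\varphi$ is smooth in $U$, and $\nabla\varphi_j\to\nabla\varphi$ locally uniformly there. Since $s_j\to0$, the pointwise Hessians $D^2\varphi_j$ converge to $D^2\varphi$ weakly as measures in $U$. The right hand side of \eqref{eq:radial} tends to zero in $L^1(U)$, by \eqref{eq:deficit} and H\"older's inequality. Therefore
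\begin{equation}\label{eq:limit}
D^2\varphi(\nabla\varphi)=m'(\rho)\nabla\varphi\quad\text{in }U,\qquad\text{where }\rho:=m^{-1}(|\nabla\varphi|)\in[0,R].
\end{equation}
The function $\Phi(s):=v(m^{-1}(\sqrt s))$ is $C^1$ on $[0,m(R)^2]$, and $\Phi'(m(t)^2)=1/(2m'(t))$. Thus \eqref{eq:limit} says that $\varphi-\Phi(|\nabla\varphi|^2)$ has zero gradient. After adding a constant,
\[
\varphi=v(\rho)\quad\text{in }U .
\]
In particular $\rho=v^{-1}(\varphi)$ extends continuously to $\overline U$. On $U\cap\{\rho>0\}$ it is smooth, with $|\nabla\rho|=|\nabla\varphi|/m(\rho)=1$.

\smallskip
\emph{Step 4: conclusion.} By \eqref{eq:div} with $G=m(\rho)$,
\[
m(R)\Pe(U)=\V(U)\le\int_{\de U}m(\rho)\,d\cH^{n-1}.
\]
Hence $\rho=R$ on $\de U$, that is, $\varphi$ takes its maximal value on all of $\de U$. So $\varphi$ has an interior minimum point $c$, and $\rho(c)=0$. Since $\rho$ is $1$-Lipschitz along geodesics in $U$, we get $B_R(c)\subset U$. A point $x\in U$ with $\sfd(x,c)\ge R$ would have distance at least $2R$ from the point of $\de B_R(c)$ opposite to it, against \eqref{eq:strict}. Thus $U=B_R(c)$.

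Let $\sfd_c:=\sfd(c,\cdot)$. The Hessian comparison theorem gives
\begin{equation}\label{eq:comp}
D^2\sfd_c\ge\ct(\sfd_c)\,(g-d\sfd_c\otimes d\sfd_c),
\end{equation}
and so $\Delta v(\sfd_c)\ge1$. The integral of $\Delta v(\sfd_c)$ over $U$ equals $m(R)\Pe(U)=\V(U)$. Therefore the two sides of \eqref{eq:comp} have the same trace, and hence coincide, in $U\setminus\{c\}$. Integrating this identity along radial geodesics shows that $g=dr^2+\sn^2(r)\,g_{S^{n-1}}$ in polar coordinates on $U$.
\end{proof}

Theorems \ref{thm:intro0} and \ref{thm:intro} are now proved.

\subsection{The least perimeter for given volume and diameter}
We use the following result of \cite{OAI,ADNR}: \emph{in a Cartan-Hadamard $n$-manifold with $\Sec\le\kappa\le0$, every set $E$ of finite volume and finite perimeter satisfies $\Pe(E)\ge I_\kappa(\V(E))$.}

\begin{proof}[Proof of Corollary \ref{cor:profile}]
Put $R:=D/2$. By the result just quoted and Theorem \ref{thm:ineq}, the infimum is at least the stated maximum. If $V\le\V(B^\kappa_R)$, the model ball of volume $V$ is a competitor with perimeter $I_\kappa(V)$, and we are done.

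Let $V>\V(B_R^\kappa)$. For $\eps\in(0,R)$ choose a smooth function $\chi\ge0$, not identically zero, with compact support in $(0,\eps)$. For $a\ge0$ let $f$ solve
\[
f''=(a\chi-\kappa)f,\qquad f(0)=0,\quad f'(0)=1 .
\]
Then $f$ is increasing and convex, and it equals $\sn$ near $0$. So $dr^2+f^2g_{S^{n-1}}$ is a smooth complete metric on $\R^n$. We have $-f''/f\le\kappa$. Moreover $(f'^2+\kappa f^2)'=2a\chi ff'\ge0$, which gives $(1-f'^2)/f^2\le\kappa$. Hence $\Sec\le\kappa$.

The ball $B=\{r<R\}$ has diameter $D$. Its volume depends continuously on $a$, equals $\V(B^\kappa_R)$ for $a=0$, and tends to infinity as $a\to\infty$. Choose $a=a(\eps)$ so that $\V(B)=V$. By convexity $0\le f\le\eps f'(\eps)$ on $[0,\eps]$, while
\[
f(r)=f(\eps)\sn'(r-\eps)+f'(\eps)\sn(r-\eps)\qquad\text{for }r\ge\eps .
\]
Thus $f/f'(\eps)\to\sn$ uniformly on $[0,R]$ as $\eps\downarrow0$, and
\[
\frac{\Pe(B)}{V}=\frac{f^{n-1}(R)}{\int_0^Rf^{n-1}}\longrightarrow\frac1{m(R)} .\qedhere
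\]
\end{proof}

\section{Isodiametric comparison for eigenvalues and for the heat flow}\label{sec:spectral}
In this section $\Omega\subset M$ is a smooth connected open set with $\diam(\Omega)\le2R$. At an interior minimum of a two-point function, the gradients at the two points have the same length. This is what allows us to treat equations with a nonlinear dependence on $|\nabla u|$.

\subsection{The first eigenvalue of the $p$-Laplacian}

\begin{theorem}\label{thm:eigen}
Let $1<p<\infty$. Then $\lambda_{p,\beta}(\Omega)\ge\lambda_{p,\beta}(B^\kappa_R)$ for $0<\beta\le\infty$, and $\lambda_{p,\beta}(\Omega)\le\lambda_{p,\beta}(B^\kappa_R)$ for $\beta<0$.
\end{theorem}

\begin{proof}
The Dirichlet case follows by letting $\beta\to\infty$, so let $\beta\in\R\setminus\{0\}$. Write $\sigma$ for the sign of $\beta$, and put $p':=p/(p-1)$, $\lambda:=\lambda_{p,\beta}(\Omega)$ and $\lambda_0:=\lambda_{p,\beta}(B^\kappa_R)$. Note that $\sigma\lambda_0>0$. We must show that $\sigma\lambda\ge\sigma\lambda_0$.

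The first eigenfunction $\varphi$ is unique up to a factor. By the regularity theory and the strong maximum principle for the $p$-Laplacian \cite{Lieberman,Vazquez}, it belongs to $C^1(\overline\Omega)$, it can be taken positive on $\overline\Omega$, and it is smooth in $\Omega$ away from its critical points. The function $u:=-\sigma\log\varphi$ satisfies
\begin{equation}\label{eq:logeq}
\Delta_pu=\sigma\big(\lambda+(p-1)|\nabla u|^p\big)\ \text{ in }\Omega,\qquad|\nabla u|^{p-2}\de_\nu u=|\beta|\ \text{ on }\de\Omega,
\end{equation}
where $\Delta_pu=\Div(|\nabla u|^{p-2}\nabla u)$.

\smallskip
\emph{Step 1: the test function.} On $B_R^\kappa$ the corresponding function $u_0$ is radial. The flux $q:=|u_0'|^{p-2}u_0'$ solves
\begin{equation}\label{eq:ode}
q'+(n-1)\ct\,q=\sigma\big(\lambda_0+(p-1)|q|^{p'}\big),\qquad q(0)=0,\quad q(R)=|\beta| .
\end{equation}
Integrating this equation against $\sn^{n-1}$ shows that $q\in C^1([0,R])$ and $q'(0)=\sigma\lambda_0/n>0$. Suppose that $q'$ has a first zero $r_1$. Then $q(r_1)>0$ and $q''(r_1)\le0$, whereas differentiating \eqref{eq:ode} gives $q''(r_1)=(n-1)q(r_1)/\sn^2(r_1)>0$. So $q$ is increasing, and $0\le q\le|\beta|$. For $\eps\in(0,1)$ define
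\[
q_\eps:=(1-\eps)q+\tfrac\eps2|\beta|\in(0,|\beta|),\qquad W(r):=\int_0^rq_\eps^{1/(p-1)} .
\]
Let $(x,y)$ minimize $Z=u(x)+u(y)-2W(\frac12\sfd(x,y))$ on $\overline\Omega\times\overline\Omega$.

\smallskip
\emph{Step 2: the points $x,y$ are distinct and interior.} Note that $W'(0)>0$, and that $\de_\nu u>0$ on $\de\Omega$. If $x=y\in\de\Omega$, moving $x$ along the inner normal decreases $Z$ to first order. If $x=y\in\Omega$, moving the two points in opposite directions does the same. Hence $x\ne y$.

Suppose that $x\in\de\Omega$. Then $\nabla u(x)$ and $W'(r)e$ have the same component tangent to $\de\Omega$, and $0<\de_\nu u(x)\le W'(r)g(e,\nu)$. So $|\nabla u(x)|\le W'(r)$. The boundary condition in \eqref{eq:logeq} then gives $|\beta|\le W'(r)^{p-1}=q_\eps(r)$, a contradiction. The same argument applies to $y$.

\smallskip
\emph{Step 3: the comparison.} By Lemma \ref{lem:touch}, $\nabla u(x)=W'e$ and $\nabla u(y)=-W'\tau e$, where from now on radial functions are evaluated at $r$. These vectors are non-zero, so $u$ is smooth near $x$ and $y$. If $\xi_1,\dots,\xi_{n-1}$ is an orthonormal basis of $e^\perp$, then
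\[
\Delta_pu(x)=(W')^{p-2}\Big((p-1)D^2u(e,e)+\sum_{i=1}^{n-1}D^2u(\xi_i,\xi_i)\Big).
\]
The same formula holds at $y$ with the transported frame. From \eqref{eq:logeq}, \eqref{eq:Q1}, \eqref{eq:Q2} and \eqref{eq:ode} we get
\begin{align*}
\sigma\big(\lambda+(p-1)q_\eps^{p'}\big)&=\tfrac12\big(\Delta_pu(x)+\Delta_pu(y)\big)\\
&\ge(W')^{p-2}\big((p-1)W''+(n-1)\ct\,W'\big)\\
&=q_\eps'+(n-1)\ct\,q_\eps\\
&\ge(1-\eps)\,\sigma\big(\lambda_0+(p-1)q^{p'}\big).
\end{align*}
The radius $r$ depends on $\eps$, but $q_\eps\to q$ uniformly on $[0,R]$. Letting $\eps\downarrow0$ we obtain $\sigma\lambda\ge\sigma\lambda_0$.
\end{proof}

\subsection{The lifetime of Brownian motion}

\begin{theorem}\label{thm:heat}
For all $x,y\in\Omega$ and $t>0$,
\[
S_\Omega(x,t)\,S_\Omega(y,t)\le S_R\big(\tfrac12\sfd(x,y),t\big)^2 .
\]
In particular $S_\Omega(x,t)\le S_R(0,t)$.
\end{theorem}

\begin{proof}
Fix $R'>R$ and $T,\eps>0$. Set $u:=-\log S_\Omega\ge0$ and $W:=-\log S_{R'}$. For $t>0$ the function $W$ is smooth and even in $r\in[-R,R]$. Since $S_{R'}$ is radially non-increasing, $W'\ge0$ for $r\ge0$. Moreover
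\[
\de_tu=\Delta u-|\nabla u|^2,\qquad\de_tW=\cL W-(W')^2 .
\]
Suppose that
\[
Z(x,y,t):=u(x,t)+u(y,t)-2W\big(\tfrac12\sfd(x,y),t\big)+\eps t
\]
is negative somewhere in $\Omega\times\Omega\times(0,T]$. As $t\downarrow0$ we have $W\to0$ uniformly on $[0,R]$. For $t$ bounded away from zero, $u\to+\infty$ uniformly at $\de\Omega$, while $W$ stays bounded. So $Z$ attains a negative minimum in $\Omega\times\Omega\times(0,T]$, and there $\de_tZ\le0$. At that point Lemma \ref{lem:touch} gives $|\nabla u(x,t)|=|\nabla u(y,t)|=W'$, and hence
\[
\de_tZ=\Delta u(x,t)+\Delta u(y,t)-2\cL W+\eps\ge\eps .
\]
This contradiction shows that $Z\ge0$. We conclude by letting $\eps\downarrow0$ and $R'\downarrow R$.
\end{proof}

\section{The case of minimal submanifolds}\label{sec:minimal}
Let $\Sigma^n$ be a compact minimal submanifold with boundary, immersed in a Cartan-Hadamard manifold $M^{n+k}$. We measure $\diam$, $\rad$ and $\ecc$ with the ambient distance. The proof of Theorem \ref{thm:ineq} moves $x$ and $y$ in $n$ pairs of opposite directions. On $\Sigma$ this is possible only for directions common to the two tangent spaces.

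\begin{proposition}\label{prop:min}
If $0\le k\le n$, then
\[
(2n-k)\V(\Sigma)\le\int_{\de\Sigma}\ecc_\Sigma\le\diam(\Sigma)\,\V(\de\Sigma).
\]
\end{proposition}

\begin{proof}
We may assume that $\Sigma$ is connected. Take a smooth $f>\frac12\ecc_\Sigma$ on $\de\Sigma$, and solve $\Delta_\Sigma u=\lambda$ with outward conormal derivative $f$, where $\lambda\V(\Sigma)=\int_{\de\Sigma}f$. As in Theorem \ref{thm:ineq}, the function $u(x)+u(y)-\frac14\sfd^2(x,y)$ attains its minimum on $\Sigma\times\Sigma$ at a pair of interior points.

Let $(\xi_i)$ and $(\eta_i)$ be orthonormal bases of $T_x\Sigma$ and $T_y\Sigma$. Differentiate twice along the geodesics of $\Sigma\times\Sigma$ with velocities $(\xi_i,\eta_i)$, and sum over $i$. The terms containing the second fundamental form add up to zero, because $\Sigma$ is minimal. So \eqref{eq:d2} gives
\[
2\lambda\ge\frac12\sum_{i=1}^n|\tau\xi_i-\eta_i|^2 .
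\]
The space $\tau(T_x\Sigma)\cap T_y\Sigma$ has dimension at least $n-k$. We can therefore choose the bases with $\eta_i=-\tau\xi_i$ for $i\le n-k$. Changing signs if necessary, we also have $g(\tau\xi_i,\eta_i)\le0$ for $i>n-k$. Then $2\lambda\ge2(n-k)+k$. Letting $f\to\frac12\ecc_\Sigma$ concludes the proof.
\end{proof}

Some loss with respect to the constant $2n$ is unavoidable.

\begin{example}[Cones over Veronese submanifolds]\label{ex:veronese}
Let $n\ge3$. In the Euclidean space of traceless symmetric $n\times n$ matrices consider
\[
L:=\Big\{\ell(a):=\sqrt{\tfrac n{n-1}}\,\big(a\otimes a-\tfrac1n\mathrm{Id}\big)\ :\ a\in S^{n-1}\Big\}.
\]
This is the Veronese embedding of $\R P^{n-1}$, a minimal submanifold of the unit sphere. So $\Sigma_\eps:=\{t\ell:\ell\in L,\ \eps\le t\le1\}$ is a smooth compact minimal $n$-submanifold. Since
\[
\ell(a)\cdot\ell(b)=\frac{n(a\cdot b)^2-1}{n-1}\ge-\frac1{n-1},
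\]
with equality for $a\perp b$, its diameter is $\sqrt{2n/(n-1)}$. Moreover $n\V(\Sigma_\eps)=(1-\eps^n)\V(L)$ and $\V(\de\Sigma_\eps)=(1+\eps^{n-1})\V(L)$. Therefore
\[
\lim_{\eps\downarrow0}\frac{\diam(\Sigma_\eps)\,\V(\de\Sigma_\eps)}{n\V(\Sigma_\eps)}=\sqrt{\frac{2n}{n-1}}<2 .
\]
On the other hand, for every minimal submanifold of a Euclidean space this ratio is at least $\sqrt2$. This follows from the radius inequality of \cite{MS} and Jung's bound $\rad\le\diam/\sqrt2$. Thus $\sqrt2$ is the best constant valid in all dimensions and codimensions. \hfill$\Box$
\end{example}

\section{Further comments}

\begin{remark}[Positive upper curvature bounds]
The proof of Theorem \ref{thm:ineq} applies without change to any complete manifold with $\Sec\le\kappa$, $\kappa\in\R$, provided that $\diam(E)$ is smaller than the injectivity radius and, if $\kappa>0$, than $\pi/\sqrt\kappa$. Indeed under these assumptions $\sfd^2$ is smooth near $K_E\times K_E$ and \eqref{eq:model} holds. The form $\int(|J'|^2-\kappa|J|^2)$ is still positive on fields vanishing at the endpoints, so \eqref{eq:anti} holds as well. \hfill$\Box$
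\end{remark}

\begin{remark}[Questions left open]
We do not know the optimal constant in Proposition \ref{prop:min} for given $n$ and $k\ge1$. Nor do we prove the sharp isoperimetric inequality for minimal submanifolds of Cartan-Hadamard manifolds, which would contain both of the conjectures recalled in \cite{MS}. For results on it in a Euclidean ambient space see \cite{Brendle,LWZ}. Our two-point argument bounds the ratio of volume to perimeter by a distance, and it gives no lower bound for the volume itself. \hfill$\Box$
\end{remark}

\end{document}
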